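# Short Proofs for Robust Priced Timed Games

Claude

*Autonomous unpublished manuscript*

## Abstract

In a robust priced timed game, a controller tries to reach a target at low cost while an opponent shifts each of its delays by up to $\delta$. Guha, Krishna, Manasa and Trivedi proved two theorems about these games under the excess semantics. The limit-strategy problem is undecidable with five clocks. With one clock, a fixed $\delta$ and no negative cycles, optimal costs are computable and almost optimal memoryless strategies exist. We give short, direct proofs of both. The first is a reduction from Post's correspondence problem that uses one round module and one test module. The second rests on the observation that, once finitely many numbers are known, the opponent never needs to shorten a delay. It uses no algorithm for unperturbed games, and it computes optimal costs even when negative cycles are present.

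## 1 Introduction

Priced timed games model the synthesis of real-time controllers that must reach a goal while spending little. Their optimal-cost problems are undecidable in general [8, 4], even with two clocks [12]. With one clock they can be solved, for non-negative prices by Bouyer, Larsen, Markey and Rasmussen [6] and for arbitrary prices by Monmege, Parreaux and Reynier [15]. The resulting strategies may, however, call for perfectly exact delays.

Bouyer, Markey and Sankur [7] therefore let the opponent perturb the controller's delays. In the *excess* semantics a guard is checked against the proposed delay only. In the *conservative* semantics it must survive every perturbation. They showed that, under the excess semantics, ten clocks make it undecidable whether some strategy meets a cost bound as the perturbations vanish. Guha, Krishna, Manasa and Trivedi [11] lowered this to five clocks, and solved one-clock games without negative cycles for a fixed perturbation bound. Later work treats the conservative semantics, for acyclic and divergent games [14] and for one-clock games with vanishing perturbations [3]. The latter proceeds by reduction to [15] and does not address a fixed bound. We know of no other proof of either theorem of [11].

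This paper reproves both theorems. For undecidability, [11] simulates a two-counter machine, with modules for increment, decrement, zero test, choice, preventing perturbations and restoring clocks. We instead let the controller guess a sequence of numbers, each tied to the previous two by a linear equation. No stored number has to be restored or tested for zero, and no perturbation has to be prevented.

For decidability, [11] passes through games with dwell times, games with fractional resets and reset-free games, and then adapts the recursion of [6] on the cheapest location. We replace all of this by one identity about maxima over a sliding window (Lemma 11). It places the optimal cost in a family of piecewise affine functions with finitely many parameters. A formula of linear arithmetic then selects the right member.

Several ingredients are borrowed. Checking a linear relation through costs comes from [8, 4], and reading the opponent's choice from the sign of a perturbation is done in [11]. Coding Post's problem by arithmetic on digit strings is classical [16]. The Bellman operator is that of [1, 5], and its greatest fixed point is used in [15]. Lemma 11 was suggested by the algorithms for sliding-window maxima [13, 10], which split a window into two one-sided parts. Charging a small toll per move, as in Section 5.4, is a standard remedy for cycles of cost zero.

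## 2 Preliminaries

A *valuation* gives a non-negative real value to each clock. A *guard* is a conjunction of comparisons between a clock and an integer. We write $\overline{\mathbb R}=[-\infty,+\infty]$.

**Definition 1 (Priced timed games).** A game consists of:

- finite, disjoint sets $L_1$, $L_2$ and $T$ of controller, environment and target locations, with $L=L_1\cup L_2$;
- a finite set of clocks;
- a finite set $X$ of transitions $e=(\ell,g_e,r,\ell')$, with source $\ell\in L$, guard $g_e$, set $r$ of clocks to reset, and destination $\ell'\in L\cup T$;
- prices $\eta:L\to\mathbb Z$;
- for each $\ell\in T$, a piecewise affine cost function $f_\ell$ from valuations to $\overline{\mathbb R}$.

A *state* is a location with a valuation. As in [11], clocks are bounded: all guards confine them to $[0,M]$ for some integer $M$. All numerical input data are rational.

We use two classical results and nothing else from the literature.

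**Theorem 2 (Post [17]).** *Given pairs $(u_1,v_1),\dots,(u_m,v_m)$ of non-empty words over $\{1,2\}$, it is undecidable whether $u_{i_1}\cdots u_{i_h}=v_{i_1}\cdots v_{i_h}$ for some $h\ge1$ and some indices $i_1,\dots,i_h$.*

**Theorem 3 (see [9]).** *Every first-order formula over the reals built from linear inequalities with rational coefficients can be effectively turned into an equivalent quantifier-free formula of the same kind.*

Call an $\overline{\mathbb R}$-valued function $U$ *semilinear* if such a formula defines the relation $U(s)<a$. Arguments that range over locations, or that may be infinite, are handled by case distinction. Semilinear functions are effectively closed under maxima, addition of rational affine terms, and infima and suprema over definable sets.

By Theorem 3, a semilinear function of one real variable is *piecewise affine*. That is, its domain splits into finitely many points and open intervals, with computable rational endpoints, and on each of them it is affine or constantly $\pm\infty$.

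## 3 Robust Semantics

**Definition 4 (Excess perturbation semantics).** Fix $\delta>0$. A *move* from a state $(\ell,\nu)$ is made as follows.

- If $\ell\in L_1$, the controller proposes a transition $e$ leaving $\ell$ and a delay $t\ge\delta$ such that $\nu+t$ satisfies $g_e$. The environment then picks the actual delay $t'\in[t-\delta,t+\delta]$.
- If $\ell\in L_2$, the environment picks a transition $e$ leaving $\ell$ and a delay $t'\ge d$ such that $\nu+t'$ satisfies $g_e$.

The move costs $\eta(\ell)t'$. The clocks advance by $t'$, the resets of $e$ are applied, and play passes to the destination of $e$.

The lower bound $d$ is $\delta$ in the informal description in [11], and $0$ in its constructions. We allow either value.

A game with this semantics is a *robust priced timed game* (RPTG). It is a *robust priced timed automaton* (RPTA) if $L_2=\emptyset$.

A play that reaches a target state $(\ell,\nu)$ stops there. Its cost is $f_\ell(\nu)$ plus the costs of its moves. Every other play costs $+\infty$, whether it is infinite, has no legal continuation, or ends with an illegal proposal of the controller.

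A controller *strategy* maps finite plays to proposals. It is *memoryless* if it depends only on the last state. Let $\mathrm{Cost}^\delta(s,\sigma)$ be the supremum of the costs of the plays from $s$ that follow $\sigma$, and put
$$\mathrm{OptCost}^\delta(s)=\inf_\sigma \mathrm{Cost}^\delta(s,\sigma),\qquad \mathrm{LimCost}(s,\sigma)=\lim_{\delta\to0}\mathrm{Cost}^\delta(s,\sigma).$$
As in [11], the same strategy is used for all $\delta$ in the limit. For an RPTA the limit exists, since $\mathrm{Cost}^\delta(s,\sigma)$ is monotone in $\delta$. The *limit-strategy upper-bound problem* asks, for a rational $K$ and a state $s$ with all clocks zero, whether some $\sigma$ has $\mathrm{LimCost}(s,\sigma)\le K$.

With one clock, a strategy $\sigma$ is *$(\epsilon,N)$-acceptable* [6, 11] if:

1. it is memoryless;
2. $\mathrm{Cost}^\delta(s,\sigma)<\mathrm{OptCost}^\delta(s)+\epsilon$ wherever the optimal cost is finite, and the two costs are equal elsewhere;
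3. $[0,1]$ can be partitioned into $N$ intervals $I_i$ such that, at every location and on every integer translate of an $I_i$, the cost of $\sigma$ is affine (possibly infinite) and $\sigma$ is constant.

Here "constant" means that $\sigma$ follows a single *rule*: either "take $e$ when the clock shows $p$", or "take $e$ after the least delay $\delta$". It cannot mean a constant delay, as the guard $x=1$ shows.

A game has *no negative cycles* if every sequence of moves that returns to its starting location has non-negative cost. This is a standing assumption in [11]. The two theorems of that paper are the following, except that the first assertion of Theorem 6 no longer needs the assumption.

**Theorem 5.** *The limit-strategy upper-bound problem is undecidable for RPTA with 5 clocks, prices in $\{0,1\}$ and all target costs zero.*

**Theorem 6.** *Given a one-clock RPTG and $\delta>0$, the function $\mathrm{OptCost}^\delta$ is piecewise affine and computable. If the game has no negative cycles, then for every $\epsilon>0$ there is an $N$ such that the controller has an $(\epsilon,N)$-acceptable strategy, and one can be computed.*

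Section 4 proves Theorem 5 and Section 5 proves Theorem 6. The two sections are independent.

## 4 Undecidability with 5 clocks

Fix an instance of Post's problem. For a word $w=w_1\cdots w_n$ over $\{1,2\}$, let $[w]=\sum_j w_j3^{-j}\in[0,1)$. This map is injective, and $[ww']=[w]+3^{-|w|}[w']$.

Consider the following affine forms in $\alpha_0,\alpha_1,\alpha_2$, all with integer coefficients:
$$Z=\alpha_0,\qquad P_w=3^{|w|}(\alpha_0-[w])-\alpha_2,\qquad Q=\alpha_1-\alpha_2 .$$
Treating forms as letters, define the regular language
$$\mathcal L=Z\,Z\,\big(P_{u_1}P_{v_1}\mid\cdots\mid P_{u_m}P_{v_m}\big)^{+}\,Q .$$
A word $E_1\cdots E_n\in\mathcal L$ is *solvable* if there are $a_1,\dots,a_n\in[0,1]$ with $E_k(a_k,a_{k-1},a_{k-2})=0$ for all $k$. Since $E_1=E_2=Z$, no index below 1 is involved.

**Lemma 7.** *The instance has a solution if and only if $\mathcal L$ contains a solvable word.*

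*Proof.* Take the word of $\mathcal L$ given by the indices $i_1,\dots,i_h$. All its equations but the last say exactly that $a_1=a_2=0$ and that, for $1\le j\le h$,
$$a_{2j+1}=[u_{i_j}\cdots u_{i_1}],\qquad a_{2j+2}=[v_{i_j}\cdots v_{i_1}].$$
The last says that $a_{2h+1}=a_{2h+2}$, which holds if and only if $i_h,\dots,i_1$ is a solution. ∎

We build an RPTA $\mathcal A$ in which the controller guesses a word of $\mathcal L$ and the numbers $a_k$, and the environment may check one equation. The clocks are $x_0,x_1,x_2,y,z$. Subscripts of $x$ are read modulo 3.

### 4.1 Round module

Take a finite automaton for $\mathcal L$ that has one initial state and no transition out of a final state, and whose states record the current position modulo 3. Its final states become targets of cost zero. Its other states become locations of price 0.

Replace each transition $I\to I'$ that reads $E$ at a position $k$ by the following module, where $A$ and $B$ are new locations of price 0:
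$$I\xrightarrow{\;1\le y\le2,\ \ x_k:=0\;}A\xrightarrow{\;y=3,\ \ z:=0\;}B,$$
$$B\xrightarrow{\;z=1\,\wedge\,y=4,\ \ y:=0\;}I',\qquad B\xrightarrow{\;z=1\,\wedge\,y>4\;}\mathrm{Test}(E),\qquad B\xrightarrow{\;z=1\,\wedge\,y<4\;}\mathrm{Test}(-E).$$

In round $k$, the controller guesses $a_k$ by proposing the first transition at $y=1+a_k$. If the transition from $A$ to $B$ is perturbed by $\xi$, then $y=4+\xi$ when $z=1$. So the environment selects $I'$, $\mathrm{Test}(E)$ or $\mathrm{Test}(-E)$ by taking $\xi$ zero, positive or negative.

Suppose that no reset of $y$ or of an $x_i$ has been perturbed. Then each completed round lasted 4 time units. After the guess of round $k$ we therefore have
$$x_{k-j}=y+4j-1-a_{k-j}\qquad(0\le j\le2,\ j<k).\tag{1}$$
Under arbitrary perturbations, (1) holds with error at most $3\delta$. Indeed, the error comes from one reset of $x_{k-j}$ and $j$ resets of $y$.

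### 4.2 Test module

Let $E=b+b_0\alpha_0+b_1\alpha_1+b_2\alpha_2$. The module $\mathrm{Test}(E)$ is a chain of transitions without resets, so (1) persists throughout.

For an integer $n$, say that a transition has *date* $n$ if its guard is $y=n$. Say that it has date $n+\alpha_j$ if its guard is $x_{k-j}=n+4j-1$. By (1), this guard holds when $y=n+a_{k-j}$.

A *block* $\langle D,D'\rangle$ is a location of price 0 that is left at date $D$, followed by a location of price 1 that is left at date $D'$. The chain consists of the following blocks, where $n=6,9,12,\dots$ in successive blocks:

- for each $j$ with $b_j>0$, $b_j$ blocks $\langle n,\ n+1+\alpha_j\rangle$, each of length $1+\alpha_j$;
- for each $j$ with $b_j<0$, $|b_j|$ blocks $\langle n+\alpha_j,\ n+2\rangle$, each of length $2-\alpha_j$;
- a last block $\langle n,\ n+R\rangle$, which leads to a target of cost zero.

Here
$$R=K+b-\sum_{b_j>0}b_j-2\sum_{b_j<0}|b_j|,$$
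so the lengths add up to $K+E$. We fix the integer $K\ge0$ large enough that $R\ge1$ in each of the finitely many tests.

**Lemma 8.** *Let $\delta\le1/8$, and suppose that $\mathrm{Test}(E)$ is entered in round $k$. At each of its locations the controller has exactly one legal proposal. The test costs $K+E(a_k,a_{k-1},a_{k-2})+O(\delta)$, with a constant depending only on $E$. The error term is zero if (1) is exact and no transition of the test is perturbed.*

*Proof.* The test is entered with $y\le4+2\delta$. Its first date is at least 6, and consecutive dates are at least 1 apart. Measured on $y$, each guard holds at a single moment within $3\delta$ of its date, and the transition is taken within $4\delta$ of that date. So the required delays are at least $1-7\delta\ge\delta$. The cost of each block is within $8\delta$ of its length, and equals its length in the exact case. ∎

### 4.3 Complete Reduction

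The automaton $\mathcal A$ has five clocks, prices in $\{0,1\}$ and target costs zero. Its cycles have cost zero. Every clock is reset at least once in three rounds and the tests are finite, so a sufficiently large bound $M$ can be added to all guards without effect. Let $s$ be the initial location with all clocks zero.

**Lemma 9.** *$\mathcal L$ contains a solvable word if and only if some strategy $\sigma$ has $\mathrm{LimCost}(s,\sigma)\le K$.*

*Proof.* Let $\delta\le1/8$. Suppose that $E_1\cdots E_n$ is solved by $a_1,\dots,a_n$. The controller follows an accepting run on this word and guesses $a_k$ in round $k$. Its other proposals are forced. Outside the tests all delays are at least $1-\delta$, hence legal. A play either completes the run at cost $0$, or enters a test and costs $K+O(\delta)$ by Lemma 8. The strategy does not depend on $\delta$, and its limit cost is at most $K$.

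Now suppose that no word is solvable, and let $\sigma$ be any strategy. Consider the play in which the environment never perturbs. It enters no test. If it reaches no target, then $\sigma$ costs $+\infty$ for every $\delta$.

Otherwise this play yields a word $E_1\cdots E_n\in\mathcal L$ and guesses $a_1,\dots,a_n$ that do not depend on $\delta$. For some $k$ we have $\gamma=E_k(a_k,a_{k-1},a_{k-2})\ne0$. Let the environment perturb only the transition from $A$ to $B$ in round $k$, by $\delta$ times the sign of $\gamma$. Then (1) remains exact. By Lemma 8 the play costs $K+|\gamma|$, unless $\sigma$ makes an illegal proposal and pays $+\infty$. Hence $\mathrm{LimCost}(s,\sigma)\ge K+|\gamma|>K$. ∎

Theorem 5 follows from Theorem 2 and Lemmas 7 and 9.

## 5 Decidability of One-clock RPTG

Fix a one-clock RPTG and $\delta>0$, and write $V=\mathrm{OptCost}^\delta$. Guards are intervals in $[0,M]$, and states have clock values in $[0,M+\delta]$. The cost of a move is at most $\Lambda=(M+\delta)\max_\ell|\eta(\ell)|$ in absolute value.

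We describe a move by the proposed clock value $p$ and the actual clock value $q$ at which its transition is taken. Functions from states to $\overline{\mathbb R}$ are compared pointwise, and $\top$ is the constant function $+\infty$.

### 5.1 The Bellman Operator

For such a function $U$ and a transition $e$ from $\ell$ to $\ell'$, put
$$F_e^U(q)=\eta(\ell)q+\begin{cases}U(\ell',0)&\text{if $e$ resets the clock,}\\ U(\ell',q)&\text{otherwise,}\end{cases}\qquad\quad G_e^U(p)=\sup_{|q-p|\le\delta}F_e^U(q),$$
where $\delta\le p\le M$. With $e$ ranging over the transitions that leave $\ell$, define
$$\Phi U(\ell,\nu)=\begin{cases}f_\ell(\nu)&\ell\in T,\\ -\eta(\ell)\nu+\inf\{G_e^U(p): p\in g_e,\ p\ge\nu+\delta\}&\ell\in L_1,\\ -\eta(\ell)\nu+\sup\{F_e^U(q): q\in g_e,\ q\ge\nu+d\}&\ell\in L_2.\end{cases}$$
At a non-target state with no legal move we set $\Phi U=+\infty$, whoever owns the state. The operator $\Phi$ is monotone and preserves semilinearity.

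**Lemma 10.** *We have $V\le\Phi V$, and every $U$ with $U\le\Phi U$ satisfies $U\le V$.*

*Proof.* At targets $V=\Phi V$. Let $s$ be another state and $a>\Phi V(s)$ a real number. The controller can ensure that the next move, of cost $\kappa$ and leading to $s'$, satisfies $\kappa+V(s')<a$. It continues from $s'$ with a strategy of cost below $a-\kappa$. Thus $V(s)\le a$.

Now let $U\le\Phi U$, let $a<U(s)$ be real, and fix a controller strategy. Since $U\le\Phi U$, the environment can maintain at every move the inequality
$$\text{cost so far}+U(\text{current state})>a .$$
The play either misses the targets and costs $+\infty$, or stops at a target, where $f_\ell\ge U$. In both cases it costs more than $a$. Thus $V(s)\ge a$. ∎

Let $V_n=\Phi^n\top$. These functions are semilinear and non-increasing in $n$. By Lemma 10 and monotonicity, $V_n\ge V$.

### 5.2 Transformation: Removing Resets and Negative Perturbations

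Resets and negative perturbations let the controller move without the clock advancing. Finitely many numbers account for both. For resets this is clear. For negative perturbations it follows from the next lemma, which holds for arbitrary functions.

**Lemma 11.** *Let $J$ be an interval of length at most $\delta$, and let $F$ be an $\overline{\mathbb R}$-valued function defined at all points within $\delta$ of $J$. Put*
$$G(p)=\sup_{[p-\delta,\,p+\delta]}F,\qquad G^+(p)=\sup_{[p,\,p+\delta]}F,\qquad c=\inf_{J}G .$$
*Then, for every real $a$,*
$$\inf_{p\in J,\ p\ge a}G(p)=\inf_{p\in J,\ p\ge a}\max\big(c,\,G^+(p)\big).$$

*Proof.* On $J$ we have $G\ge\max(c,G^+)$, which gives one inequality. For the other, take $p\in J$ with $p\ge a$, and a real $b>\max(c,G^+(p))$. Choose $p_0\in J$ with $G(p_0)<b$.

If $p_0\ge p$, then $p_0\ge a$, so the left side is below $b$. If $p_0<p$, then $p\le p_0+\delta$, so $[p-\delta,p]\subseteq[p_0-\delta,p_0+\delta]$. Hence $G(p)\le\max(G(p_0),G^+(p))<b$, and again the left side is below $b$. ∎

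For each controller transition $e$, partition $g_e\cap[\delta,M]$ into finitely many intervals $J$ of length at most $\delta$, with rational endpoints. A *parameter vector* $c$ has an entry $c_\ell\in\overline{\mathbb R}$ for each location $\ell$, and an entry $c_{e,J}\in\overline{\mathbb R}$ for each such pair $(e,J)$.

Let $F_e^{U,c}$ be $F_e^U$ with the reset value $U(\ell',0)$ replaced by $c_{\ell'}$. Define an operator $\Psi_c$ by making two replacements in the definition of $\Phi$:

- at environment locations, replace $F_e^U$ by $F_e^{U,c}$;
- at controller locations, for $p\in J$, replace $G_e^U(p)$ by $\max\big(c_{e,J},\ \sup_{p\le q\le p+\delta}F_e^{U,c}(q)\big)$.

Every function $U$ determines a vector $c(U)$ by
$$c(U)_\ell=U(\ell,0),\qquad c(U)_{e,J}=\inf_{p\in J}G_e^U(p).$$
Applying Lemma 11 to each pair $(e,J)$, with $a=\nu+\delta$, gives
$$\Phi U=\Psi_{c(U)}U.\tag{2}$$
The vector $c(U)$ is monotone in $U$, and $\Psi_cU$ is monotone in both $c$ and $U$.

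The gain is that $\Psi_c$ only looks forward in time, so boundedly many iterations exhaust it. Put
$$m=|X|(2M+1),\qquad H=(\lfloor M/\delta\rfloor+2)(m+1),\qquad W_c=\Psi_c^H\top .$$

**Lemma 12.** *If $U\ge V$ and $U\ge\Psi_cU$, then $U\ge W_c$.*

*Proof.* Say that $s$ *reads* $s'$ if a move with no reset and no negative perturbation leads from $s$ to $s'$. The number $\Psi_cU(s)$ depends on $U$ only at the states that $s$ reads, and does so monotonically.

Suppose that $U(s)<\Psi_c^k\top(s)$ with $k\ge1$. Then $\Psi_cU(s)<\Psi_c(\Psi_c^{k-1}\top)(s)$, so $s$ reads some $s'$ with $U(s')<\Psi_c^{k-1}\top(s')$. If the lemma fails, we therefore obtain states $s_0,\dots,s_H$, each reading the next, with $V(s_i)\le U(s_i)<+\infty$ for all $i$.

The clock never decreases along this chain, and each controller move advances it by at least $\delta$. So there are at most $\lfloor M/\delta\rfloor+1$ controller moves. If $d=\delta$, the same bound applies to all moves, which contradicts the choice of $H$.

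If $d=0$, the choice of $H$ gives more than $m$ consecutive environment moves. Split $[0,M]$ into its $2M+1$ regions [2], namely the integers and the open intervals between them. Two of these moves take the same transition in the same region. Let $s_i$ be the state reached by the first of the two. The subsequent transitions, up to and including the second, form a cycle of environment locations. All of them are taken in that region, so their guards hold at the clock value of $s_i$. From $s_i$ the environment can thus repeat the cycle forever with zero delays. This gives $V(s_i)=+\infty$, a contradiction. ∎

### 5.3 Solving the Game

To treat infinite costs along with finite ones, we measure distance by
$$\mathrm{dist}(U,U')=\sup_s\big|\exp U(s)-\exp U'(s)\big|,$$
where $\exp(-\infty)=0$, $\exp(+\infty)=\infty$ and $|\infty-\infty|=0$. We do the same for parameter vectors.

Taking infima or suprema does not increase this distance. Adding the same bounded term to both functions multiplies it by at most a constant. Hence the maps $U\mapsto\Phi U$ and $c\mapsto W_c$ are Lipschitz.

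**Lemma 13.** *We have $\mathrm{dist}(V_n,V)\to0$. Moreover, $V=W_c$ for some parameter vector $c$.*

*Proof.* Let $V_\infty=\inf_nV_n\ge V$. The vectors $c_n=c(V_n)$ are non-increasing. Let $c$ be their infimum. They have finitely many entries, so $\mathrm{dist}(c_n,c)\to0$.

By (2), $V_{n+1}=\Psi_{c_n}V_n\ge\Psi_cV_\infty$ for all $n$. Thus $V_\infty\ge\Psi_cV_\infty$, and Lemma 12 gives $V_\infty\ge W_c$. On the other hand, $V_{n+H}=\Psi_{c_{n+H-1}}\cdots\Psi_{c_n}V_n\le\Psi_{c_n}^H\top$. Together,
$$W_c\le V_\infty\le V_{n+H}\le W_{c_n}.$$
Since $\mathrm{dist}(W_{c_n},W_c)\to0$, we get $V_\infty=W_c$ and $\mathrm{dist}(V_n,V_\infty)\to0$.

Passing to the limit in $V_{n+1}=\Phi V_n$ now gives $V_\infty=\Phi V_\infty$. By Lemma 10, $V_\infty\le V$. Hence $V_\infty=V$. ∎

**Computing the optimal cost.** Lemmas 10 and 13 give
$$V(s)=\max\{\,W_c(s)\ :\ W_c\le\Phi W_c\,\}.$$
The function $W_c(s)$ is obtained by $H$ applications of $\Psi_c$, so it is effectively semilinear in $(c,s)$. So is $\Phi W_c(s)$. The display is therefore a definition of $V$ in linear arithmetic, and Theorem 3 turns it into a piecewise affine description. This proves the first assertion of Theorem 6.

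### 5.4 Computing Almost Optimal Strategies

Assume now that there are no negative cycles. Then every finite sequence of moves costs at least $-|L|\Lambda$. To see this, delete the part up to the last visit to the first location, keep the next move, and repeat. Only cycles are deleted, and at most $|L|$ moves remain.

The finite values of the target cost functions are bounded. So we can compute a rational $B$ such that every play costs either $-\infty$ or at least $B$. The same then holds for the cost of any strategy, and for $V$.

Fix $\epsilon>0$, which we may take rational, and put $\widehat V=\max(V,B-\epsilon)$. This differs from $V$ only where $V=-\infty$.

**Lemma 14.** *One can compute a rational $\theta>0$ and a semilinear function $U$, bounded below, such that*
$$\Phi U+\theta\le U\le\widehat V+2\epsilon/3 .$$

*Proof.* Since $\widehat V$ is bounded below, Lemma 13 gives an $n\ge1$ with $V_n\le\widehat V+\epsilon/3$. Theorem 3 lets us find it by search. Put $\theta=\epsilon/(3n)$ and $\beta=B-\epsilon-n\Lambda$, and define
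$$U_0=\top,\qquad U_{k+1}=\theta+\max(\Phi U_k,\beta).$$
This sequence is non-increasing by monotonicity. Hence $U=U_n$ satisfies $U\ge\beta$ and $\Phi U+\theta\le U_{n+1}\le U$.

For every function $U'$ and all constants $a\ge0$ and $b$, the definition of $\Phi$ gives
$$\Phi\big(a+\max(U',b)\big)\le a+\max(\Phi U',\,b+\Lambda).$$
By induction, $U_k\le k\theta+\max(V_k,\beta+k\Lambda)$. For $k=n$ this yields $U\le\widehat V+2\epsilon/3$. ∎

**The strategy.** For each controller transition $e$, the function $G_e^U$ is piecewise affine and never $-\infty$. Cut $g_e\cap[\delta,M]$ into finitely many intervals, on each of which $G_e^U$ is constantly $+\infty$ or varies by at most $\theta/2$. Choose a rational point in each interval.

List the rules "take $e$ when the clock shows $p$", for all $e$ and all points $p$ chosen for $e$. Add the rules "take $e$ after delay $\delta$". At a controller state, each legal rule makes a proposal $(e,p)$. Let $\sigma$ follow the first legal rule that minimises $G_e^U(p)$.

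**Lemma 15.** *The strategy $\sigma$ is $(\epsilon,N)$-acceptable for some $N$.*

*Proof.* The strategy is memoryless by construction.

*One move.* Let $(e,p)$ be any legal proposal at $(\ell,\nu)$, and let $p_0$ be the point chosen in the interval that contains $p$. If $p_0\ge\nu+\delta$, the rule for $p_0$ is legal. Otherwise $p_0<\nu+\delta\le p$, so $\nu+\delta$ lies in that interval and the rule with delay $\delta$ is legal. In both cases some legal rule has value at most $G_e^U(p)+\theta/2$.

Now let $s$ be a non-target state with $U(s)<+\infty$. Since $\Phi U(s)\le U(s)-\theta$, a legal move exists at $s$. Whoever owns $s$, every move that follows $\sigma$, of cost $\kappa$ and leading to $s'$, satisfies
$$\kappa+U(s')\le U(s)-\theta/2.\tag{3}$$

*Termination.* Summing (3) over the first $j$ moves from $s$ gives
$$-|L|\Lambda+\inf U\le U(s)-j\theta/2 .$$
The finite values of $U$ are bounded, because $U$ is piecewise affine on a bounded domain. So there is a bound $j_0$, independent of $s$, on the number of moves. The play is never blocked, as $U$ stays finite. It therefore ends at a target, where $f_\ell=\Phi U\le U$.

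*Cost.* Summing (3) over the whole play gives
$$\mathrm{Cost}^\delta(s,\sigma)\le U(s)\le\widehat V(s)+2\epsilon/3 .$$
If $V(s)$ is finite, this is less than $V(s)+\epsilon$. If $V(s)=-\infty$, it is less than $B$, so the cost is $-\infty$. At states with $U(s)=+\infty$, Lemma 14 gives $V(s)=+\infty$, so every strategy costs $+\infty$. This proves condition 2.

*Intervals.* The set of states at which $\sigma$ follows a given rule is definable in linear arithmetic. Where $U$ is finite, the cost of $\sigma$ is a supremum over plays of at most $j_0$ moves, and elsewhere it is $+\infty$. So this cost is semilinear. At each location, the rule and the cost therefore have finitely many breakpoints. Reduce all of them modulo 1, and add $0$ and $1$. These points and the open intervals between them form the partition required by condition 3. ∎

This completes the proof of Theorem 6.

## 6 Conclusion and Future Work

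Both theorems of [11] have elementary proofs. Five clocks suffice to check a second-order linear recurrence, which is enough to encode Post's problem. With one clock, a fixed perturbation bound leaves only finitely many unknowns in the Bellman equation, and negative cycles are no obstacle to computing optimal costs. Section 5 never uses that the controller's guards have integer endpoints. Shrinking those guards by $\delta$ thus gives Theorem 6 for the conservative semantics as well.

We have not pursued complexity. Beyond the statement of its theorem, [11] argues for a triply exponential running time and for an $N$ independent of $\epsilon$. We claim neither. Our horizon $H$ grows as $\delta\to0$, so the method also leaves open the one-clock limit problem under the excess semantics.
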